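\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tk}{\widetilde{\kappa}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\FP}{\mathrm{FP}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
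\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Ends of hyperbolic manifolds]{Ends of odd-dimensional hyperbolic
manifolds and the middle $L^2$-Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete hyperbolic manifold of dimension $2k+1$ with positive
injectivity radius has finitely many ends if its fundamental group is of type
$\FP_k$, and we bound the number of ends in terms of the $k$th $L^2$-Betti
number. The same bound implies that the fundamental group of a closed
hyperbolic $(2k+1)$-manifold does not split over an $L^2$-acyclic subgroup.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper carries over to all odd dimensions one of the finiteness properties
of Kleinian groups, namely the bound on the number of ends of the quotient
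manifold. Let us first review the classical situation. Let $n=2k+1\ge3$, let
$G$ be the group of orientation preserving isometries of $\bbH^n$, let
$K\subset G$ be a torsion-free discrete subgroup and put
$N=K\backslash\bbH^n$. By a \emph{domain} we mean a non-empty compact
submanifold of $N$ of codimension zero with smooth boundary. The number of ends
$e(N)$ is the supremum, over all domains $Y_0$, of the number of unbounded
components of $N\setminus Y_0$.

Suppose that $n=3$ and that $K$ is finitely generated and non-elementary. If
$\Omega$ is the domain of discontinuity of $K$, then $K\backslash\Omega$ has
finitely many components by the finiteness theorem of Ahlfors \cite{Ahlfors},
and Bers \cite{Bers} bounded its area in terms of the number of generators.
The topological counterpart is the core theorem of Scott \cite{Scott73}. When
$K$ has no parabolic elements, the ends of $N$ correspond to the boundary
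components of a compact core. These have genera $g_i\ge2$, so by \cite{LL} the
first $L^2$-Betti number of $K$ satisfies
\begin{equation}\label{int.1}
 b_1^{(2)}(K)=-\chi(K)=\sum_i(g_i-1)\ge e(N).
\end{equation}

In higher dimensions there is no core theorem, and the direct analogue of the
theorem of Ahlfors is false \cite{KP}. There are even hyperbolic
$7$-manifolds with finitely presented fundamental group and infinitely many
ends, all but at most two of them cusps \cite{IMM}. It is a long-standing
problem to determine which finiteness statements survive; see the survey
\cite{Kapovich}. For the number of ends, Poincar\'e duality gives
$e(N)\le1+\dim H_{2k}(K;\bbQ)$, but this requires control of $K$ in degree
$2k$. Other results assume a lower bound on the bottom of the spectrum of $N$
\cite{LW,CP}.

We will show that, when the injectivity radius is positive, control of $K$ in
the middle degree $k$ suffices. Throughout the paper we assume that
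\begin{equation}\label{int.2}
 K\text{ is contained in a finitely generated subgroup of }G.
\end{equation}
This covers all finitely generated $K$ and all subgroups of lattices. As
recalled in \S~\ref{pr.0}, it implies that there is an integer $\ell\ge1$ such
that
\begin{equation}\label{int.3}
 \text{every matrix over $\bbZ K$ has von Neumann rank in }\tfrac1\ell\bbZ.
\end{equation}
The strong Atiyah conjecture predicts that one can take $\ell=1$. We can now
state the analogue of \eqref{int.1}.

\begin{theorem}\label{main}
Suppose that the injectivity radius of $N=K\backslash\bbH^{2k+1}$ is bounded
below by a positive constant and that $2\le e(N)\le\infty$. Then
\begin{equation}\label{int.4}
 b_k^{(2)}(K)\ge\frac{e(N)}{2\ell}>0.
\end{equation}
\end{theorem}

\begin{remark}
The example $K=\{1\}$ shows that the condition $e(N)\ge2$ is needed. Some
condition on the thin part is needed as well, since a manifold of finite volume
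can have many cusps while all its $L^2$-Betti numbers vanish \cite{CG}.
\end{remark}

The first consequence is a finiteness theorem. Recall that type $\FP_1$ means
finitely generated, and that finitely presented groups are of type $\FP_2$.

\begin{corollary}\label{cor.fin}
If $K$ is of type $\FP_k$ over $\bbQ$ and $N$ has positive injectivity radius,
then $N$ has finitely many ends. In particular, a complete orientable
hyperbolic $5$-manifold with positive injectivity radius and finitely presented
fundamental group has finitely many ends.
\end{corollary}

Coverings of closed manifolds form an important class of examples. Let
$\Gamma\subset G$ be a torsion-free cocompact lattice. For a subgroup
$K\subset\Gamma$, let $e(\Gamma,K)$ be the number of ends of the Schreier graph
of $K\backslash\Gamma$. One says that $K$ has \emph{codimension one} if
$e(\Gamma,K)\ge2$.

\begin{corollary}\label{cor.split}
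There is an integer $\ell\ge 1$, depending only on $\Gamma$, such that every
subgroup $K\subset\Gamma$ of codimension one satisfies
\[
 b_k^{(2)}(K)\ge\frac{e(\Gamma,K)}{2\ell}.
\]
In particular, $\Gamma$ is neither a non-trivial amalgamated product nor an HNN
extension over a subgroup $K$ with $b_k^{(2)}(K)=0$.
\end{corollary}

\begin{remark}
Here $K$ need not be finitely generated, quasiconvex or normal. For $k=1$, the
last assertion reflects the absence of essential spheres and tori in a closed
hyperbolic $3$-manifold. According to the recent preprint \cite{Atiyah}, which
we do not use, one can take $\ell=1$ in Corollary~\ref{cor.split}.
\end{remark}

\begin{remark}
The $L^2$-Betti numbers of kernels of homomorphisms to $\bbZ$, and their
relation to dual hypersurfaces and splittings, have been studied by Friedl and
L\"uck \cite{FrL}, by Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta
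\cite{JKS} and by Chen \cite{Chen}. In dimension greater than three, these
works concern subadditivity, upper bounds and vanishing. In even dimensions,
Bowen \cite{Bowen} used the middle $L^2$-Betti number to constrain the geometry
of hyperbolic manifolds of infinite volume. His argument relies on the
$L^2$-harmonic forms of $\bbH^{2k}$, and $\bbH^{2k+1}$ has none.
\end{remark}

Our method also gives information when the injectivity radius is zero. A
component $E$ of $N\setminus Y_0$ is \emph{non-parabolic} if for every compact
set $E'\subset\overline E$ there is a constant $C$ such that
\begin{equation}\label{int.5}
 \int_{E'}|u|^2\le C\int_E|du|^2
 \qquad\text{for all }u\in C_c^\infty(\overline E).
\end{equation}
Let $e_{\rm np}(N)$ be the supremum over $Y_0$ of the number of such
components. For any component $E$, let $\capa(E)$ be the infimum of
$\int_N|du|^2$ over the smooth functions $u$ on $N$ that agree with the
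indicator function of $E$ outside a compact set.

\begin{theorem}\label{np}
There is a constant $c_k>0$, depending only on $k$, such that for every domain
$Y_0$,
\begin{equation}\label{int.6}
 b_k^{(2)}(K)\ge\frac{c_k}{2}\sum_E\capa(E),
\end{equation}
where $E$ runs over the components of $N\setminus Y_0$. If
$e_{\rm np}(N)\ge2$, then $b_k^{(2)}(K)\ge e_{\rm np}(N)/(2\ell)$. In
particular, if $K$ is of type $\FP_k$ over $\bbQ$, then $e_{\rm np}(N)$ is
finite and $K\backslash\Omega$ has finitely many compact components.
\end{theorem}

We are not able to treat parabolic ends of infinite volume when the injectivity
radius is zero, but we expect the same bound to hold for them.

\begin{conjecture}
If $N$ has $e\ge2$ ends of infinite volume, then $b_k^{(2)}(K)\ge e/(2\ell)$.
\end{conjecture}

Let us describe the strategy. Let $\Sigma$ be a closed hypersurface cutting off
an end, and let $\widetilde\Sigma$ be its preimage in $\bbH^n$. By
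Poincar\'e--Lefschetz duality and \eqref{int.3}, it is enough to find, over
every domain $Y\supset\Sigma$, a closed $L^2$ form $\omega$ of degree $k$ whose
\emph{flux} $\int_{\widetilde\Sigma}\omega\wedge\overline\omega$ is not zero.
To produce flux, we solve a damped equation for the operator $*d$, with a
source on one side of $\Sigma$ and no damping within distance $L$ of $Y$. The
flux is then essentially the energy absorbed on the other side. The spectral
density of $*d$ is positive at zero, and this yields a space of solutions of
von Neumann dimension at least of order $1/L$. Bounding a rank from below by a
transmitted energy is in the spirit of Landauer's approach to conductance
\cite{Landauer}.

The solutions are only closed over $Y$ up to an error $e^{-cL}$. However, the
cellular boundary operators have integer coefficients, so they are of
determinant class \cite{Luck94,Schick}. Consequently, the forms that are closed
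to this precision without being close to a closed form occupy a space of
dimension $o(1/L)$, which is just enough to conclude.

In \S~\ref{pr.0} we collect the facts that we need about $L^2$-cohomology and
harmonic analysis on $\bbH^n$. The kernel estimates are derived in
\S~\ref{ke.0}, and Theorem~\ref{main} is proved in \S~\ref{mr.0}. The two
corollaries are deduced in \S~\ref{ap.0}, and \S~\ref{np.0} contains the proof
of Theorem~\ref{np}.

\section{Preliminaries}\label{pr.0}

Our reference for $L^2$-invariants is \cite{Luck}. Dimensions, ranks and
operator traces are taken over the von Neumann algebra $\mathcal N(K)$. For a
bounded $K$-equivariant operator $T$, we write $\|T\|$ for the operator norm and
$\|T\|_2=(\tr T^*T)^{1/2}$. We have $\|T_1TT_2\|_2\le\|T_1\|\|T\|_2\|T_2\|$.
Moreover, if $\|T_2\|_2$ and $\|T_3\|_2$ are finite, then
\begin{equation}\label{pr.1}
 \|T_1b\|^2\le\|T_2b\|\,\|T_3b\|\ \text{ for all }b
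 \quad\Longrightarrow\quad
 \|T_1\|_2^2\le\|T_2\|_2\|T_3\|_2.
\end{equation}
Indeed, $2T_1^*T_1\le sT_2^*T_2+s^{-1}T_3^*T_3$ for all $s>0$, and it suffices
to take traces and optimize in $s$.

Let us justify \eqref{int.3}. A finitely generated subgroup $\Gamma$ of $G$ has
its matrix entries in a finitely generated subring of $\bbR$, and such a ring
embeds in $\bbZ_p$ for some odd prime $p$ \cite{Cassels}. Hence a subgroup of
some finite index $\ell$ in $\Gamma$ embeds in the kernel of
$\GL_{n+1}(\bbZ_p)\to\GL_{n+1}(\bbZ/p)$. By Farkas and Linnell \cite{FL},
matrices over the integral group ring of this kernel have integer rank. Ranks
are preserved by induction and are multiplied by the index under restriction,
so \eqref{int.3} holds with the same $\ell$ for all subgroups of $\Gamma$. By
Malcev's theorem, \eqref{int.2} also implies that $K$ is residually finite.

If $W$ is a compact manifold with a map to $N$, let $\widetilde W$ be the
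induced $K$-covering and let $H^j(W)$ be its reduced $L^2$-cohomology with
complex coefficients. It can be computed with cochains or with forms,
compatibly with restriction. It satisfies Poincar\'e--Lefschetz duality, and
the usual long sequences are weakly exact \cite[\S\S~1.1--1.5]{Luck}. For a
closed oriented $2k$-manifold $\Sigma$, the space $H^k(\Sigma)$ carries the
Hermitian or skew-Hermitian form
\begin{equation}\label{pr.2}
 (h,h')\longmapsto\int_{\widetilde\Sigma}h\wedge\overline{h'}.
\end{equation}
On harmonic forms it is given by the Hodge star. Therefore the annihilator
$V^\perp$ of a closed submodule $V$ with respect to \eqref{pr.2} has dimension
$\dim H^k(\Sigma)-\dim V$.

Let $Z$ be a closed Riemannian manifold with a map to $N$. Denote by
$\eps_Z(\delta)$ the dimension of the spectral subspace of $d^*d$ for the
interval $(0,\delta^2]$, on $k$-forms on $\widetilde Z$. The analytic and
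cellular spectral density functions are dilatationally equivalent near zero
\cite[Theorem~2.68]{Luck}. Since $K$ is residually finite, the cellular complex
is of determinant class by \cite{Schick}; see also
\cite[Theorem~13.3]{Luck}. Thus $\int_0^1\eps_Z(t)\,dt/t<\infty$. As $\eps_Z$
is non-decreasing,
\begin{equation}\label{pr.3}
 \eps_Z(\delta)\,|\log\delta|
 \le2\int_\delta^{\sqrt\delta}\eps_Z(t)\frac{dt}t\longrightarrow0
 \qquad\text{as }\delta\to0.
\end{equation}

Next let $\cH$ be the space of complex $L^2$ forms of degree $k$ on $\bbH^n$,
and let $P$ be the orthogonal projection onto the coclosed forms. By
\cite{Donnelly}, there are no non-zero $L^2$-harmonic forms on $\bbH^n$, and
\begin{equation}\label{pr.4}
 \Delta\ge1\quad\text{on $(k-1)$-forms},
 \qquad\text{so that}\quad 1-P=d\Delta^{-1}d^*.
\end{equation}
Put $D=*d$ if $k$ is odd and $D=i*d$ if $k$ is even. This operator is
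self-adjoint on $\cH$, and $D^2=d^*d$. For a function $w$ on $\bbR$, we write
$w(D)$ for the operator given by the functional calculus on the range of $P$
\emph{and by zero on the kernel of $P$}.

The Plancherel theorem for forms \cite{CH,Camporesi} states that, for an even
Schwartz function $w$, the kernel of $w(D)$ is
\begin{equation}\label{pr.5}
 \int_\bbR w(\lambda)\,\Phi_\lambda(x,x')\,p(\lambda)\,d\lambda,
 \qquad p(\lambda)=\gamma_k\prod_{j=1}^k(\lambda^2+j^2),
\end{equation}
with $\gamma_k>0$. The spherical function $\Phi_\lambda$ is a matrix
coefficient of the principal series, normalized so that $\Phi_\lambda(x,x)$ has
trace one. It is entire in $\lambda$ and satisfies
$|\Phi_\lambda(x,x')|\le Ce^{|\operatorname{Im}\lambda|\dist(x,x')}$.

If $T$ is a $G$-invariant operator with square integrable kernel, the pointwise
Hilbert--Schmidt norm $|T(x,x')|$ depends only on $\dist(x,x')$. Let $\sigma_T$
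be the image of the measure $|T(x,x')|^2dx'$ under $x'\mapsto\dist(x,x')$, and
let $|\sigma_T|$ be its total mass. For every Schwartz function $w$,
\begin{equation}\label{pr.6}
 |\sigma_{w(D)}|=\int_\bbR|w(\lambda)|^2p(\lambda)\,d\lambda.
\end{equation}
Indeed, the left side is the pointwise trace of the kernel of $|w|^2(D)$ on the
diagonal. The odd part of $|w|^2$ does not contribute, because reflections
anticommute with $D$.

Functions on $N$ will be identified with their lifts to $\bbH^n$, and $1_F$
denotes the indicator function of a Borel set $F\subset N$. Let $M_r$ be the
mean over spheres of radius $r$ in $\bbH^n$, viewed as a symmetric Markov
operator on $N$. Then
\begin{equation}\label{pr.7}
 \|1_FT1_{F'}\|_2^2=\int\langle1_F,M_r1_{F'}\rangle_{L^2(N)}\,d\sigma_T(r),
 \qquad \|1_FT\|_2^2=|\sigma_T|\vol(F).
\end{equation}
Set
\[
 (If)(r)=\int_0^r(\sinh s)^{-2k}\int_0^s(\sinh t)^{2k}f(t)\,dt\,ds,
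\]
and for $\mu\ge0$ let $r\mapsto\varphi_r(\mu)$ be the solution of the Volterra
equation $\varphi=1-\mu I\varphi$. This is the scalar spherical function with
eigenvalue $\mu$, and $M_r=\varphi_r(\Delta)$ on $L^2(N)$. We have
$|\varphi_r(\mu)|\le1$, and for some $c>0$ depending only on $k$,
\begin{equation}\label{pr.8}
 |\varphi_r(\mu)|\le e^{-cr\min(\mu,1)}\qquad\text{for }r\ge1.
\end{equation}
To see this, recall from Harish-Chandra's integral formula that
$\varphi_r(\mu)>0$ for $\mu\le k^2$ and that
$|\varphi_r(\mu)|\le\varphi_r(k^2)$ for $\mu\ge k^2$. For $\mu\le k^2$, the
Volterra equation shows first that $\varphi$ is non-increasing in $r$, and then
that $\pa_r\varphi\le-2c\mu\varphi$ for $r\ge1/2$.

We will apply $M_r$ to functions which are not square integrable.

\begin{lemma}\label{pr.9}
Let $\chi$ be a smooth real function on $N$ such that $d\chi$ has compact
support. Let $\nu$ be the spectral measure of $d\chi$ for the Hodge Laplacian
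on $N$. Then $dM_r\chi=\varphi_r(\Delta)d\chi$, and
\[
 \cE_r:=\frac12\int_NM_r\big((\chi-\chi(x))^2\big)(x)\,dx
 =\int\frac{1-\varphi_r(\mu)}{\mu}\,d\nu(\mu),
\]
where the quotient is extended continuously to $\mu=0$.
\end{lemma}

\begin{proof}
For every smooth function $\psi$, the divergence theorem gives
\begin{equation}\label{pr.10}
 \psi-M_r\psi=I(t\mapsto M_t\Delta\psi)(r).
\end{equation}
Since $M_t$ commutes with $\Delta$, the compactly supported forms
$\alpha_r=dM_r\chi$ satisfy $\alpha=d\chi-\Delta I\alpha$. On each spectral
subspace where $\Delta$ is bounded, this equation has a unique solution. This
proves the first assertion.

By \eqref{pr.10}, the compactly supported function $\chi^2-M_r(\chi^2)$ has
integral zero. Hence
\[
 \cE_r=\langle\chi,\chi-M_r\chi\rangle
 =I\big(t\mapsto\langle dM_t\chi,d\chi\rangle\big)(r)
 =\int I\big(t\mapsto\varphi_t(\mu)\big)(r)\,d\nu(\mu),
\]
and the second assertion follows from the Volterra equation.
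\end{proof}

\section{Estimates of kernels}\label{ke.0}

Let $\kappa$ be the Fourier transform of a fixed smooth even probability
density supported in $[-1,1]$. It is a real even Schwartz function with
$1-\lambda^2/2\le\kappa(\lambda)$ and $|\kappa|\le1$. By finite propagation
speed, the kernel of $\tk=\kappa(\sqrt\Delta)$ on $\cH$ is smooth and supported
in $\{\dist\le1\}$. In this section, constants depend only on $k$. Set
\begin{equation}\label{ke.1}
 A'=\Delta^{-1}d^*\tk,\qquad A=\kappa(D)=\tk-dA'.
\end{equation}

\begin{lemma}\label{ke.2}
For $R\ge0$, we have
$\sigma_A([R,\infty))+\sigma_{A'}([R,\infty))\le Ce^{-R}$.
\end{lemma}

\begin{proof}
This is an Agmon estimate \cite{Agmon}. A column of the kernel of $A'$ at $x$
has the form $u=\Delta^{-1}f$, where $f$ is a smooth $(k-1)$-form supported in
the unit ball about $x$. For $s>0$, put
$\phi=\frac12\min(\dist(\cdot,x),s)$ and $w=e^\phi u$. By \eqref{pr.4}, we have
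$\|w\|\le\|(d+d^*)w\|$, so
\[
 C\|w\|\ge\Re\langle\Delta u,e^{2\phi}u\rangle
 =\|(d+d^*)w\|^2-\big\||d\phi|\,w\big\|^2\ge\tfrac34\|(d+d^*)w\|^2 .
\]
Thus $\|e^\phi u\|$ and $\|e^\phi du\|$ are bounded independently of $s$. Let
$s\to\infty$ and use \eqref{ke.1}.
\end{proof}

For $0<\eta\le1$, consider the Schwartz function
\[
 q(\lambda)=\frac{\eta\,\kappa(\lambda)}{\eta\,\kappa(\lambda)^2+i\lambda}
\]
and the operators $Q=q(D)$ and $U=(\kappa q)(D)=\tk Q$. Both are smoothed
versions of $\eta(\eta+iD)^{-1}P$. Since $\Re(\kappa q)=|\kappa q|^2$ and
$i\lambda q=\eta\kappa(1-\kappa q)$, we have
\begin{equation}\label{ke.3}
 U^*U=\tfrac12(U+U^*),\qquad\|U\|\le1,\qquad\|1-U\|\le1,\qquad
 iDQ=\eta A(1-U).
\end{equation}

\begin{proposition}\label{ke.4}
For $T\in\{Q,U\}$ and $R\ge0$,
\[
 c\eta\le|\sigma_T|\le C\eta,\qquad\sigma_T([0,R])\le C\eta^2(1+R).
\]
\end{proposition}

\begin{proof}
On $[-\eta,\eta]$, the functions $|q|$ and $|\kappa q|$ lie between two
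positive constants. Elsewhere they are at most $\eta|\kappa(\lambda)/\lambda|$.
Since $p(0)>0$, the first assertion follows from \eqref{pr.6}.

For the second, we use a form of Huygens' principle. For $j\in\{1,2\}$, we
claim that
\begin{equation}\label{ke.5}
 \text{the kernel of $(\kappa^je^{-is\lambda})(D)$ vanishes on
 $\{\dist<R\}$ when $s>R+2$.}
\end{equation}
For $\dist(x,x')<R$, the function $\kappa^j\Phi_\lambda(x,x')p$ is entire of
exponential type at most $R+2$, and it decreases rapidly on $\bbR$. By
\eqref{pr.5} and the Paley--Wiener theorem, the claim holds with
$\cos(s\lambda)$ in place of $e^{-is\lambda}$. The $s$-derivative of the kernel
of $(\kappa^j\sin(s\lambda))(D)$ is obtained from the preceding kernel by
applying the differential operator $D$. Hence, on $\{\dist<R\}$, the kernel of
$(\kappa^j\sin(s\lambda))(D)$ does not depend on $s>R+2$. On the other hand,
with one variable fixed, it tends weakly to zero in $L^2$ as $s\to\infty$, by
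the isometry \eqref{pr.6} and the Riemann--Lebesgue lemma. This proves
\eqref{ke.5}.

Now write
\[
 \kappa^{j-1}q=\eta\int_0^\infty e^{-\eta s}\kappa^je^{-is\lambda}\,ds
 +\frac{\eta^2\kappa^j(1-\kappa^2)}{(\eta\kappa^2+i\lambda)(\eta+i\lambda)}.
\]
Since $1-\kappa^2\le\lambda^2$, the last term has modulus at most
$\eta^2|\kappa|$, so the square of the $L^2$-norm of its kernel is $O(\eta^4)$.
By \eqref{ke.5}, restricting the integral to $s\le R+2$ does not change the
kernel on $\{\dist<R\}$. For the restricted integral, the right side of
\eqref{pr.6} equals
\[
 \eta^2\int_\bbR\Big|\int_0^{R+2}e^{-\eta s-is\lambda}\,ds\Big|^2
 \kappa^{2j}p\,d\lambda\le2\pi\eta^2(R+2)\sup(\kappa^2p),
\]
which gives the second assertion.
\end{proof}

\begin{corollary}\label{ke.6}
For $T\in\{Q,U\}$ and $\mu\ge0$,
\begin{equation}\label{ke.7}
 \int|\varphi_r(\mu)|\,d\sigma_T(r)\le C\eta^2\Big(1+\frac1{\eta+\mu}\Big).
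\end{equation}
Moreover, there are $\eta_0>0$ and $c_k>0$ such that, for $\eta\le\eta_0$,
\begin{equation}\label{ke.8}
 \int\frac{1-\varphi_r(\mu)}\mu\,d\sigma_U(r)\ge c_k\frac{\eta}{\eta+\mu}.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{pr.8} and Proposition~\ref{ke.4}, the left side of \eqref{ke.7} is at
most $C\eta$ and at most $C\eta^2/\min(\mu,1)$. This gives \eqref{ke.7}.

For sufficiently small $c_0>0$ and $\eta\le c_0$, Proposition~\ref{ke.4} shows
that at least half of the mass of $\sigma_U$ lies in $\{r\ge c_0/\eta\}$. For
such $r$, \eqref{pr.8} gives $(1-\varphi_r(\mu))/\mu\ge c/(\eta+\mu)$ for
$\mu>0$, and by continuity also for $\mu=0$. The integrand in \eqref{ke.8} is
non-negative for all $r$, so \eqref{ke.8} follows.
\end{proof}

\section{Proof of the main result}\label{mr.0}

The injectivity radius will only be used at the end of this section. Fix a
domain $Y_0$. Let $E_1,\dots,E_s$ be the components of $N\setminus Y_0$ and put
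$\Sigma_i=\pa E_i$, so that $\pa Y_0$ is the disjoint union of the $\Sigma_i$.
Let $Y$ be a domain containing $Y_0$ in its interior, and put
$W_i=Y\cap\overline{E_i}$. Let $V_i\subset H^k(\Sigma_i)$ be the closure of the
image of $H^k(W_i)$, and define
\[
 a_i(Y)=2\dim V_i-\dim H^k(\Sigma_i).
\]

\begin{lemma}\label{mr.1}
We have $V_i^\perp\subset V_i$ and
$a_i(Y)=\dim(V_i/V_i^\perp)\in\frac1\ell\bbZ$. Furthermore,
\[
 b_k^{(2)}(K)\ge\frac12\inf_Y\sum_ia_i(Y).
\]
\end{lemma}

\begin{proof}
We use the classical principle that half of the cohomology of a boundary
extends to the interior. For a domain $W$, let $\Lambda(W)\subset H^k(\pa W)$
be the closure of the image of $H^k(W)$. In the weakly exact sequence
\[
 H^k(W)\longrightarrow H^k(\pa W)\longrightarrow H^{k+1}(W,\pa W),
\]
Poincar\'e--Lefschetz duality identifies the second map with the adjoint of the
first. Therefore $\dim\Lambda(W)=\frac12\dim H^k(\pa W)$. By Stokes' theorem,
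$\Lambda(W)$ is isotropic for \eqref{pr.2}, so $\Lambda(W)^\perp=\Lambda(W)$.

Extend an element of $V_i^\perp$ by zero to $\pa W_i$. The extension
annihilates $\Lambda(W_i)$, so it belongs to $\Lambda(W_i)$. This shows that
$V_i^\perp\subset V_i$, and hence that $a_i(Y)=\dim(V_i/V_i^\perp)$. By the
long sequence of the pair $(W_i,\Sigma_i)$, the number $\dim V_i$ is an
alternating sum of $L^2$-Betti numbers of finite free $\bbZ K$-complexes. So
$a_i(Y)\in\frac1\ell\bbZ$ by \eqref{int.3}.

Now let $\alpha$ and $\beta$ be the restriction maps from $H^k(Y_0)$ and from
$\bigoplus_iH^k(W_i)$ to $H^k(\pa Y_0)$. By the Mayer--Vietoris sequence,
$H^k(Y)$ has dense image in $\{(x,x'):\alpha x=\beta x'\}$. On this module, the
map $(x,x')\mapsto\alpha x$ has kernel $\ker\alpha\oplus\ker\beta$. Counting
dimensions gives
\[
 \rk\big(H^k(Y)\to H^k(\pa Y_0)\big)
 \ge\rk\alpha+\rk\beta-\dim H^k(\pa Y_0)=\frac12\sum_ia_i(Y).
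\]
The left side is also the rank of $H_k(\pa Y_0)\to H_k(Y)$ in homology with
coefficients in $\mathcal N(K)$. As $Y$ exhausts $N$, the kernels of these maps
increase, and their union is the kernel of $H_k(\pa Y_0)\to H_k(N)$. By
additivity and cofinality of the dimension \cite[Theorem~6.7]{Luck}, the ranks
converge to the rank of this last map. Since $N$ is a classifying space for
$K$, the limit is at most $b_k^{(2)}(K)$.
\end{proof}

From now on, fix $Y$ and an index $i$, and write $a=a_i(Y)$. Choose a collar of
$\Sigma_i$ in the interior of $Y$. Choose a smooth function
$\chi\colon N\to[0,1]$ which equals $1_{E_i}$ outside the collar and depends
only on the collar coordinate inside it. Constants $c,C$ may now depend on $N$,
$Y$ and $\chi$, but not on the parameters $L,\eta,B,m$ introduced below. The
next lemma says that almost closed forms have almost no flux, apart from a
subspace of dimension slightly larger than $a$.

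\begin{lemma}\label{mr.2}
For $L\ge2$, there are numbers $\eps_L\ge0$ with $L\eps_L\to0$ as $L\to\infty$,
and bounded equivariant maps $\Pi_L$ from $\cH$ to Hilbert modules of dimension
$a+\eps_L$, with the following property. If $\omega\in\cH$ is smooth,
$d\omega\in L^2$ and $\Pi_L\omega=0$, then
\[
 \Big|\int_{\bbH^n}d\chi\wedge\omega\wedge\overline\omega\,\Big|
 \le Ce^{L/4}\,\|1_Y\omega\|\,\|1_Yd\omega\|.
\]
\end{lemma}

\begin{proof}
Let $Z$ be the double of $Y$, with any smooth Riemannian metric, and let
$\pi\colon Z\to Y$ be the folding map. It is a diffeomorphism on each half. The
tangential parts of $\omega'=\pi^*\omega$ match along the seam, so
$d\omega'=\pi^*d\omega$ in the sense of distributions. Hence
$\|\omega'\|\le C\|1_Y\omega\|$ and $\|d\omega'\|\le C\|1_Yd\omega\|$.

Put $\delta=e^{-L/4}$ and $\eps_L=\eps_Z(\delta)$, so that $L\eps_L\to0$ by
\eqref{pr.3}. On $\widetilde Z$ we have the orthogonal decomposition
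\[
 \omega'=h+\omega_1+\omega_2+\omega_3 .
\]
Here $h$ is harmonic, $\omega_1$ is a limit of differentials of compactly
supported forms, and $\omega_2,\omega_3$ lie in the spectral subspaces of
$d^*d$ for $(0,\delta^2]$ and $(\delta^2,\infty)$. Regard $W_i$ as a subset of
the first half of $Z$. The restriction of $h$ to $\widetilde\Sigma_i$ defines a
class $[h]\in V_i$, which depends boundedly on $h$ by elliptic regularity.
Define
\[
 \Pi_L\omega=\big([h]\bmod V_i^\perp,\ \omega_2\big).
\]
This formula makes sense for all $\omega\in\cH$.

Let $\theta$ be the closed $1$-form on $Z$ equal to $d\chi$ on the first half
and to $0$ on the second. Consider the bounded form
$\Psi(u,u')=\int_{\widetilde Z}\theta\wedge u\wedge\overline{u'}$. It vanishes
if one argument is closed and the other is a limit of differentials of
compactly supported forms. By Stokes' theorem in the collar,
$\Psi(h,h)=\pm\int_{\widetilde\Sigma_i}h\wedge\overline h$.

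Suppose that $\Pi_L\omega=0$. Then $\omega_2=0$ and
$\Psi(h+\omega_1,h+\omega_1)=0$. Consequently
\[
 |\Psi(\omega',\omega')|\le C\|\omega'\|\,\|\omega_3\|
 \le C\delta^{-1}\|\omega'\|\,\|d\omega'\|,
\]
which is the required estimate.
\end{proof}

For $R\ge0$, let $S_R=\{x\in N:\dist(x,Y)\le R\}$ and $v(R)=\vol(S_R)$. Given
$L\ge2$, we abbreviate $S=S_L$ and $v=v(L)$. The complement of $S$ is the
disjoint union of the set $N_+$ where $\chi=1$ and the set $N_-$ where
$\chi=0$. The following estimate limits how much $U$ can transmit from $N_-$ to
$N_+$.

\begin{proposition}\label{mr.3}
Let $B\subset N_-$ be a Borel set and let $0<\eta\le1$. There is an equivariant
orthogonal projection $\sfp\le1_B$ such that
\begin{align}
 \tr\sfp&\le a+\eps_L+4\|1_SU1_S\|_2^2+4v\|1_YQ1_S\|_2^2,\label{mr.4}\\
 \|1_{N_+}U(1_B-\sfp)\|_2^2&\le8\|1_SU1_B\|_2^2
 +Ce^{-L/4}\big(\|1_YQ1_B\|_2+v^{-1/2}\|1_SU1_B\|_2\big).\label{mr.5}
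\end{align}
The same holds with $N_+$ and $N_-$ interchanged.
\end{proposition}

\begin{proof}
We begin with an energy identity. Suppose that $g\in\cH$ satisfies
\begin{equation}\label{mr.6}
 1_{N_+}g=0,\qquad1_S(1-U)g=0,\qquad\Pi_LQg=0.
\end{equation}
Put $u=(1-U)g$ and $\omega=Qg$. The form $\omega$ is smooth and coclosed, and
$\tk\omega=Ug$. By \eqref{ke.3}, $iD\omega=\eta Au$.

The form $u$ vanishes over $S$, and $\chi$ is constant on every unit ball
centered outside $S$. Also $\chi u=1_{N_+}u=-1_{N_+}Ug$. Therefore
\[
 \langle\tk u,\chi\omega\rangle=\langle u,\chi\tk\omega\rangle
 =-\|1_{N_+}Ug\|^2.
\]
Since $\tk=A+dA'$ and $d^*(\chi\omega)=-\iota_{\nabla\chi}\omega$, this gives
\begin{equation}\label{mr.7}
 \|1_{N_+}Ug\|^2=-\Re\langle Au,\chi\omega\rangle
 +\Re\langle A'u,\iota_{\nabla\chi}\omega\rangle.
\end{equation}
By the self-adjointness of $D$ and Lemma~\ref{mr.2},
\[
 2\eta\,|\Re\langle Au,\chi\omega\rangle|
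 =|\langle[D,\chi]\omega,\omega\rangle|
 =\Big|\int d\chi\wedge\omega\wedge\overline\omega\,\Big|
 \le Ce^{L/4}\eta\,\|1_Y\omega\|\,\|1_YAu\|.
\]
The last term in \eqref{mr.7} is at most $C\|1_Y\omega\|\|1_YA'u\|$. Hence
\begin{equation}\label{mr.8}
 \|1_{N_+}Ug\|^2\le Ce^{L/4}\|1_YQg\|\,\|Jg\|,
 \qquad J=\begin{pmatrix}1_YA\\1_YA'\end{pmatrix}(1-1_S)(1-U).
\end{equation}
By \eqref{pr.7} and Lemma~\ref{ke.2}, we have $\|J\|_2\le Ce^{-L/2}$.

Next we construct many solutions of \eqref{mr.6}. Let $F$ be the spectral
projection for $(\frac14,\infty)$ of the positive operator
\[
 (1_SU1_S)^*(1_SU1_S)+v\,(1_YQ1_S)^*(1_YQ1_S).
\]
Then $\tr F$ is at most the sum of the last two terms in \eqref{mr.4}, and
\begin{equation}\label{mr.9}
 \|1_SU1_S(1-F)\|\le\tfrac12,\qquad\|1_YQ1_S(1-F)\|\le\tfrac12v^{-1/2}.
\end{equation}
We can therefore define, by a Neumann series,
\[
 \Theta=\big(1-1_SU1_S(1-F)\big)^{-1}1_SU1_B.
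\]
This operator satisfies $\Theta=1_S\Theta1_B$, $\|\Theta\|\le2$ and
$\|\Theta\|_2\le2\|1_SU1_B\|_2$. Let $1_B-\sfp$ be the orthogonal projection
onto
\[
 \{b\in1_B\cH:\ F\Theta b=0,\ \ \Pi_LQ(1+\Theta)b=0\}.
\]
This is the kernel of a map from $1_B\cH$ to a module of dimension
$\tr F+a+\eps_L$, so \eqref{mr.4} holds.

For $b$ in this subspace, $\Theta b-1_SU\Theta b=1_SUb$. Thus $g=(1+\Theta)b$
satisfies \eqref{mr.6}. Applying \eqref{pr.1} to \eqref{mr.8}, and then using
\eqref{mr.9}, we obtain
\begin{align*}
 \|1_{N_+}U(1+\Theta)(1_B-\sfp)\|_2^2
 &\le Ce^{-L/4}\|1_YQ(1+\Theta)(1_B-\sfp)\|_2\\
 &\le Ce^{-L/4}\big(\|1_YQ1_B\|_2+v^{-1/2}\|1_SU1_B\|_2\big).
\end{align*}
Since $\|1_{N_+}U\Theta\|_2\le2\|1_SU1_B\|_2$, the inequality \eqref{mr.5}
follows. For the last assertion, replace $\chi$ by $1-\chi$.
\end{proof}

Let $\nu$ be the spectral measure of $d\chi$ as in Lemma~\ref{pr.9}, and set
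\[
 \cC(\eta)=\int\frac\eta{\eta+\mu}\,d\nu(\mu).
\]

\begin{corollary}\label{mr.10}
For $\eta\le\eta_0$ and $L\ge2$,
\[
 c_k\,\cC(\eta)\le a+\eps_L+C\eta\,v(L)+Ce^{-L/4}.
\]
\end{corollary}

\begin{proof}
If $\chi(x)\ne\chi(x')$, then either one of the two points is in $S$, or one is
in $N_+$ and the other in $N_-$. Hence
$\cE_r\le\langle1_{N_+},M_r1_{N_-}\rangle+v$. Integrate this against
$\sigma_U$. By Lemma~\ref{pr.9}, \eqref{ke.8} and \eqref{pr.7}, we get
\[
 c_k\,\cC(\eta)\le\|1_{N_+}U1_{N_-}\|_2^2+C\eta v.
\]
Now apply Proposition~\ref{mr.3} with $B=N_-$. As $\|U\|\le1$,
\[
 \|1_{N_+}U1_B\|_2^2\le\tr\sfp+\|1_{N_+}U(1_B-\sfp)\|_2^2 .
\]
It remains to insert the bounds $\|1_SU\|_2^2\le C\eta v$ and
$\|1_YQ\|_2^2\le C\eta$ in \eqref{mr.4} and \eqref{mr.5}.
\end{proof}

When $\cC(\eta)$ is too small for this corollary to be useful, we will instead
take for $B$ a single ball.

\begin{proof}[Proof of Theorem~\ref{main}]
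Choose $Y_0$ so that at least two of the $E_i$ are unbounded. We will show that
$a_i(Y)>0$ for every unbounded $E_i$ and every $Y$. By Lemma~\ref{mr.1}, each
of these numbers is then at least $1/\ell$, and \eqref{int.4} follows by taking
the supremum over $Y_0$. So assume that $E_i$ is unbounded and, for a
contradiction, that $a=a_i(Y)=0$.

\emph{Choice of parameters.} Let $m\ge4$ be a large number, to be fixed at the
end. Since $N$ is non-compact with positive injectivity radius, $v(R)\ge cR$.
Therefore there are arbitrarily large $L$ such that
\[
 t:=\frac{v(L)}{v(mL)}\le m^{-1/2};
\]
otherwise $v(m^jL_0)\le m^{j/2}v(L_0)$ for some $L_0$ and all $j$. We let
$L\to\infty$ through such values, and put
\begin{equation}\label{mr.11}
 R=mL,\qquad\eta=\frac1{R\,v(R)},\qquad\text{so that}\quad\eta Rv=t.
\end{equation}

\emph{Local estimates.} Fix $\rho\in(0,1]$ such that the injectivity radius is
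greater than $2\rho$. For a function $f$ on $N$, let $\bar f(x)$ be its mean
over the ball $B(x,\rho)$. Then $\|\bar f\|\le\|f\|$, and the Poincar\'e
inequality on balls of radius $2\rho$ gives $\|f-\bar f\|\le C\|df\|$. Apply
the same inequality to a chain of balls with bounded overlap along a minimizing
geodesic, and use the Cauchy--Schwarz inequality. This gives, for
$f\in H^1_{\rm loc}(N)$,
\begin{equation}\label{mr.12}
 |\bar f(x)-\bar f(x')|\le C\,(1+\dist(x,x'))^{1/2}\,\|df\|.
\end{equation}
If $f\in H^1(N)$, there is a point of $S_R$ where
$|\bar f|\le v(R)^{-1/2}\|f\|=(R\eta)^{1/2}\|f\|$. Hence
\[
 \sup_{S_R}|\bar f|\le CR^{1/2}\big(\|df\|^2+\eta\|f\|^2\big)^{1/2}.
\]
Let $F\subset S_R$ be $Y$, or $S$, or a ball of radius $\rho$. Then
$\vol(F)\ge c$, and so
\[
 \Big|\int_Ff\,\Big|\le\vol(F)\sup_{S_R}|\bar f|+C\vol(F)^{1/2}\|df\|
 \le CR^{1/2}\vol(F)\big(\|df\|^2+\eta\|f\|^2\big)^{1/2}.
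\]
Taking $f=(\Delta+\eta)^{-1}1_F$, we deduce that
\[
 \big\langle1_F,(1+(\Delta+\eta)^{-1})1_F\big\rangle\le CR\vol(F)^2.
\]
Combine this with \eqref{pr.7}, \eqref{ke.7} and the Cauchy--Schwarz inequality
for spectral measures. For any two such sets $F,F'$ and for $T\in\{Q,U\}$, we
obtain
\begin{equation}\label{mr.13}
 \|1_FT1_{F'}\|_2^2\le C\eta^2R\vol(F)\vol(F').
\end{equation}

\emph{The function $\cC$ is small.} Since $a=0$, Corollary~\ref{mr.10} and
\eqref{mr.11} give
\begin{equation}\label{mr.14}
 L\,\cC(\eta)\le Cm^{-3/2}+o(1)\qquad\text{as }L\to\infty.
\end{equation}
Consider the function $f=|\sigma_U|^{-1}\int M_r\chi\,d\sigma_U(r)$, with
values in $[0,1]$. By Lemma~\ref{pr.9} and \eqref{ke.7},
\[
 \|df\|^2\le C\int\eta^2\Big(1+\frac1{\eta+\mu}\Big)^2d\nu(\mu)
 \le C\big(\eta^2+\cC(\eta)\big).
\]
Both $E_i$ and some other component $E_j$ are unbounded. So there are points
$x_\pm\in N_\pm$ at distance $L+2$ from $Y$, and $\dist(x_+,x_-)\le CL$. By
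\eqref{mr.12} and \eqref{mr.14}, we have
$|\bar f(x_+)-\bar f(x_-)|\le\frac12$ if $m$ is large and $L$ is large in terms
of $m$. Thus $\bar f(x_-)\ge\frac14$ or $1-\bar f(x_+)\ge\frac14$. Replacing
$\chi$ by $1-\chi$ if necessary, we may assume the former.

Put $B=B(x_-,\rho)\subset N_-\cap S_R$. Since $\chi\le1_{N_+}+1_S$, we see from
\eqref{pr.7} that
\begin{equation}\label{mr.15}
 \|1_{N_+}U1_B\|_2^2+\|1_SU1_B\|_2^2
 \ge|\sigma_U|\vol(B)\,\bar f(x_-)\ge c\eta.
\end{equation}

\emph{Conclusion.} Apply Proposition~\ref{mr.3} to this ball $B$. By
\eqref{mr.13} and \eqref{mr.11},
\begin{gather*}
 \|1_SU1_B\|_2^2\le C\eta t,\qquad\tr\sfp\le\eps_L+\frac{Ct^2}R,\\
 \|1_{N_+}U(1_B-\sfp)\|_2^2\le C\eta t+C\eta R^{1/2}e^{-L/4}.
\end{gather*}
For the remaining part, we use the first identity in \eqref{ke.3}, the
Cauchy--Schwarz inequality for the trace, and \eqref{mr.13}:
\[
 \|1_{N_+}U\sfp\|_2^2\le\tr(\sfp U^*U\sfp)=\Re\tr(\sfp1_BU1_B\sfp)
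 \le(\tr\sfp)^{1/2}\|1_BU1_B\|_2\le C\eta\big(R\eps_L+t^2\big)^{1/2}.
\]
Insert these bounds in \eqref{mr.15} and divide by $\eta$. This yields
\[
 c\le Cm^{-1/2}+C(mL)^{1/2}e^{-L/4}+C(mL\eps_L)^{1/2},
\]
where $c$ and $C$ are independent of $m$ and $L$. For fixed $m$, the last two
terms tend to zero as $L\to\infty$. Hence $c\le Cm^{-1/2}$, which is false for
large $m$. This contradiction shows that $a>0$.
\end{proof}

\section{Applications to finiteness and splittings}\label{ap.0}

\begin{proof}[Proof of Corollary~\ref{cor.fin}]
A group of type $\FP_k$ over $\bbQ$ with $k\ge1$ is finitely generated, so
\eqref{int.2} holds. The trivial $\bbQ K$-module has a free resolution which is
finitely generated in degree $k$, so $b_k^{(2)}(K)<\infty$. By
Theorem~\ref{main},
\[
 e(N)\le\max\big(1,\,2\ell\,b_k^{(2)}(K)\big)<\infty.
\]
The assertion about $5$-manifolds is the case $k=2$.
\end{proof}

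When $k=2$, the number $b_2^{(2)}(K)$ is at most the number $r$ of relators in
any presentation of $K$. The proof thus gives $e(N)\le\max(1,2\ell r)$.

\begin{proof}[Proof of Corollary~\ref{cor.split}]
The lattice $\Gamma$ is finitely generated, so by \S~\ref{pr.0} one integer
$\ell$ satisfies \eqref{int.3} for all its subgroups. The manifold
$N=K\backslash\bbH^n$ covers the closed manifold $\Gamma\backslash\bbH^n$.
Hence it has positive injectivity radius and is quasi-isometric to the Schreier
graph of $K\backslash\Gamma$. In particular $e(N)=e(\Gamma,K)$, and
Theorem~\ref{main} applies. Finally, if $\Gamma$ splits non-trivially over $K$,
then $e(\Gamma,K)\ge2$ by \cite{Scott77}.
\end{proof}

\section{Non-parabolic ends}\label{np.0}

We now allow the injectivity radius to be zero. Lemma~\ref{mr.1} and
Corollary~\ref{mr.10} remain available.

\begin{proof}[Proof of Theorem~\ref{np}]
Keep the notation of \S~\ref{mr.0}. The form $d\chi$ is closed, so the norm of
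its harmonic part is its distance to $dC_c^\infty(N)$. Therefore
\[
 \cC(\eta)\ge\nu(\{0\})=\capa(E_i).
\]
In Corollary~\ref{mr.10}, let first $\eta\to0$ and then $L\to\infty$. This
gives
\begin{equation}\label{np.1}
 a_i(Y)\ge c_k\capa(E_i)
\end{equation}
for every $Y$, and \eqref{int.6} follows from Lemma~\ref{mr.1}.

Suppose that $E_i$ and $E_j$ are distinct and non-parabolic. It is well known
that then $\capa(E_i)>0$; compare \cite{LT}. Indeed, assume that there are
functions $u_l$, equal to $1_{E_i}$ outside compact sets, with $\|du_l\|\to0$.
By \eqref{int.5}, $u_l\to1$ locally in $L^2$ on $\overline{E_i}$, and
$u_l\to0$ locally in $L^2$ on $\overline{E_j}$. This contradicts the Poincar\'e
inequality on a connected domain whose interior meets both. By \eqref{np.1}
and Lemma~\ref{mr.1}, it follows that $a_i(Y)\ge1/\ell$ for every non-parabolic
$E_i$, provided there are at least two of them. Hence
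$b_k^{(2)}(K)\ge e_{\rm np}(N)/(2\ell)$ when $e_{\rm np}(N)\ge2$.

If $K$ is of type $\FP_k$ over $\bbQ$, then $b_k^{(2)}(K)$ is finite, and so is
$e_{\rm np}(N)$. A compact component of $K\backslash\Omega$ is a boundary
component of the manifold $K\backslash(\bbH^n\cup\Omega)$. It has a collar on
whose interior the hyperbolic metric is bi-Lipschitz to $dr^2+e^{2r}g_0$,
$r\ge0$, for a fixed metric $g_0$ on that component. On such a collar,
\eqref{int.5} follows by integrating along the $r$-lines, since
$\int_0^\infty e^{-2kr}dr<\infty$. Finitely many distinct compact components
have disjoint collars, and these are components of $N\setminus Y_0$ for a
suitable domain $Y_0$. Thus $K\backslash\Omega$ has at most $e_{\rm np}(N)$
compact components.
\end{proof}

\end{document}
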